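\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\la}{\lambda}
\newcommand{\q}[1]{\left[#1\right]_q}
\newcommand{\Rla}{R[[\la]]}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\ov}{\overline}

\title{A short construction of the $(\varphi,\Gamma)$ structure on the $q$-deformed de Rham cohomology of the Legendre family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2020, R.~Shirai equipped the $q$-hypergeometric equation with parameters $(q^{\frac12},q^{\frac12};q)$ with a Frobenius structure, and identified the result with the canonical $q$-deformation of the de Rham cohomology of the Legendre family. That proof rests on a $q$-analogue of Dwork's formal congruences and on a logarithmic solution of the equation. We prove both of Shirai's main theorems without either tool. The unit root part is obtained by testing analytic continuation at $p$-power roots of unity. The Frobenius structure in rank two is obtained by bounding the degree of one polynomial.
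\end{abstract}

\section{Introduction}
\label{sec:intro}
Fix an odd prime $p$, and write $h=\sum_{i=0}^{(p-1)/2}\binom{(p-1)/2}{i}^2\la^i$ for the Hasse polynomial. Put $A=\Z_p[[\la]]$, and denote by $B'$ the $p$-adic completion of $\Z_p[\la,\frac1h]$. Since $h(0)=1$, there is a natural map $B'\to A$. It is injective modulo $p$, hence injective.

The log de Rham cohomology $H_{B'}$ of the Legendre family $y^2=x(x-1)(x-\la)$ is free over $B'$ on $\ov e_1'=\frac{dx}{y}$ and $\ov e_2=-\la(1-\la)\nabla_{d/d\la}(\ov e_1')$, and $\ov e_1'$ generates $\Fil^1$. The Gauss--Manin connection $\nabla=D\otimes d\log\la$ is given by
\begin{equation}
\label{eq:GM}
D\ov e_1'=-\frac{1}{1-\la}\,\ov e_2,\qquad D\ov e_2=-\frac{\la}{4}\,\ov e_1'.
\end{equation}
The module $H_0=H_{B'}\otimes_{B'}A$ carries the crystalline Frobenius $\varphi_{H_0}$ attached to $\la\mapsto\la^p$, which satisfies $D\varphi_{H_0}=p\varphi_{H_0}D$. Put $f=\sum_{n\ge0}\binom{-1/2}{n}^2\la^n$ and $\varepsilon=(-1)^{(p-1)/2}$, and consider the basis
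\[
\ov u=\frac1f\,\ov e_1',\qquad \ov v=\la(1-\la)\frac{df}{d\la}\,\ov e_1'+f\,\ov e_2
\]
of $H_0$. Dwork's description of the Frobenius (\cite[\S6]{Dw}; see also \cite[\S7]{Put} and \cite[\S1]{Sh}) then reads
\begin{equation}
\label{eq:classical}
\varphi_{H_0}(\ov u)=\varepsilon p\,(\ov u+\ov y\,\ov v),\qquad \varphi_{H_0}(\ov v)=\varepsilon\,\ov v
\end{equation}
with some $\ov y\in A$. The unit root part of $H_{B'}$ is $U_{B'}=B'f^{-1}\ov v$, with the connection and the Frobenius induced from $H_0$.

Scholze \cite[\S8]{Sch} raised the question of relating the $q$-de Rham cohomology of this family to the $q$-hypergeometric equation. Shirai \cite{Sh} showed that the canonical $q$-deformations of $U_{B'}$ and $H_0$ do come from that equation. These results are Theorems~\ref{Main1} and~\ref{Main2} below. The proof in \cite{Sh} carries the formal congruences of \cite[\S1--\S3]{Dw} over to $q$-series. It then constructs a second solution involving $q$-logarithms, computes a Wronskian, and applies the congruences to the terms of the second solution.

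Here we give a shorter proof. Let $F$ be the $q$-analogue of $f$. When $q$ is a root of unity of order $N=p^s$, the series $F$ becomes $f(\la^N)$ times a polynomial of degree $\frac{N-1}{2}$. We combine this with two observations.
\begin{enumerate}[(a)]
\item An element of $A[[q-1]]$ belongs to $B'[[q-1]]$ as soon as its value at each $p$-power root of unity $\zeta$ belongs to $B'[\zeta]$. This gives the unit root part, with no truncation of $F$.
\item One matrix entry of the $N$-th iterate of the $q$-difference operator has a numerator of degree less than $N$. At a root of unity of order $N$, this bound forces the integrality of the Frobenius in rank two.
\end{enumerate}

Several of our ingredients are known. The factorization of $F$ is a form of the $q$-Lucas theorem \cite{Des,ABDJ}. It also appears, together with its relation to the Hasse polynomial, in the work of Garoufalidis and Wheeler \cite{GW}. Congruences of Dwork type were obtained from roots of unity by Guo and Zudilin \cite{GZ} and by Guo \cite{Guo}. The closest works to (a) are those of Smirnov \cite{Sm} and of Kartik and Smirnov \cite{KaS}, who noticed that the relevant ratios become rational at $p$-power roots of unity. The former constructs Frobenius intertwiners over a field of analytic elements, and the latter gives an elementary proof of $q$-Dwork congruences between polynomial approximations. Observation (a) lets us omit both the congruences and the subsequent passage to the limit.

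The iterate in (b) is the $q$-analogue of the $p$-curvature, studied by Di Vizio \cite{DV} and related to Frobenius intertwiners by Koroteev and Smirnov \cite{KoS}. The divisibility that we extract from it is a $q$-Gauss congruence, and the test for such congruences at roots of unity is Gorodetsky's \cite{Gor}. From \cite{Sh} we keep the triangular shape of the Frobenius, the resulting equation \eqref{eq:y}, and the strategy of comparing modulo $(q-1)^2$. To our knowledge, the use of (a) and (b) is new.

Definitions and statements occupy \S\ref{sec:conn}--\S\ref{sec:main}. In \S\ref{sec:series} we factor $F$ and put the $q$-connection in triangular form. In \S\ref{sec:roots} we establish (a) and (b). The theorems are deduced in \S\ref{sec:proofI} and \S\ref{sec:proofII}, and \S\ref{sec:further} treats the arithmetic action on the unit root part.

\begin{rem}
The only outside results used in \S\ref{sec:series} and \S\ref{sec:roots} are the $q$-binomial theorem and the Weierstrass preparation and division theorems. The classical facts above serve only to recognize the fiber at $q=1$. Tsuji's equivalence \eqref{eq:Tsuji} enters only because it defines the canonical $q$-deformation.
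\end{rem}

\textbf{Notation.}
We write $t=q-1$ and $R=\Z_p[[t]]$. For $x\in\Z_p$ we put $q^x=\sum_i\binom xi t^i$ and $\q{x}=(q^x-1)/t$, and we set $\kappa=\q{\frac12}^2$. The $(p,t)$-adic completion of $R[\la,\frac1h]$ is
\[
S'=B'[[t]]\subset A[[t]]=\Rla .
\]
The group of $p$-power roots of unity in $\ov{\mathbb Q}_p$ is denoted by $\mu$. For $\zeta\in\mu$, the substitution $q=\zeta$ is a ring homomorphism $x\mapsto x|_\zeta$ from $\Rla$ to $A[\zeta]=A\otimes_{\Z_p}\Z_p[\zeta]=\Z_p[\zeta][[\la]]$. The target contains $B'[\zeta]=B'\otimes_{\Z_p}\Z_p[\zeta]$.

\section{\texorpdfstring{$q$}{q}-connection}
\label{sec:conn}
Let $R'$ be $S'$ or $\Rla$. The substitutions $\varphi\colon(q,\la)\mapsto(q^p,\la^p)$ and $\gamma\colon(q,\la)\mapsto(q,q\la)$ are commuting endomorphisms of $R'$, and $\gamma$ generates a group $\Gamma\cong\Z$ of automorphisms. Put $\theta=(\gamma-1)/t$. This operator is $R$-linear, sends $\la^n$ to $\q{n}\la^n$, and reduces to $\la\frac{d}{d\la}$ modulo $t$.

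A $q$-connection on a free $R'$-module $M$ is a map $\nabla_q=D\otimes d\log\la$, where $D$ is an additive endomorphism of $M$ with $D(xm)=\theta(x)m+\gamma(x)D(m)$. Equivalently, $\gamma_M=1+tD$ is $\gamma$-semilinear. It defines the associated action of $\Gamma$.

\begin{defi}[{\cite[\S6]{Sh}}]
The $q$-hypergeometric module is $M'=R'e_1'\oplus R'e_2$, with $\Fil^1M'=R'e_1'+tM'$ and
\begin{equation}
\label{eq:D}
De_1'=-\frac1{1-\la}\,e_2,\qquad De_2=-\kappa\la\,e_1'+\frac{t\kappa\la}{1-\la}\,e_2 .
\end{equation}
\end{defi}

For $R'=S'$ this $q$-connection has a pole at $\la=1$. We regard the module over $S'$ as a submodule of the one over $\Rla$, and compute in the latter. There \eqref{eq:D} amounts to
\begin{equation}
\label{eq:gamma}
\gamma_{M'}(Xe_1'+Ye_2)=Ze_1'+\Bigl(\gamma(Y)-\frac{tZ}{1-\la}\Bigr)e_2,\qquad Z=\gamma(X)-t\kappa\la\gamma(Y).
\end{equation}
By \eqref{eq:GM}, the assignment $e_1'\mapsto\ov e_1'$, $e_2\mapsto\ov e_2$ is an isomorphism of filtered modules with connection
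\begin{equation}
\label{eq:iota}
\iota\colon M'/tM'\xrightarrow{\ \cong\ }H_{B'}\otimes_{B'}R'/tR'.
\end{equation}

\section{Background}
\label{sec:background}
We abbreviate the category $\MF^{\q{p},q-1}_{[0,a]}(R',\varphi,\Gamma)$ of \cite[\S3]{Sh} to $\MF_a(R')$, and spell out the two cases that occur.

\begin{defi}
For $a\in\{0,1\}$, an object of $\MF_a(R')$ is a finite free $R'$-module $M$ with a $\varphi$-semilinear endomorphism $\varphi_M$ and a $\gamma$-semilinear automorphism $\gamma_M\equiv1\bmod t$ which commute, subject to the following.
\begin{enumerate}[(i)]
\item If $a=0$, then $\varphi_M(M)$ generates $M$.
\item If $a=1$, then $M$ comes with a submodule $\Fil^1M$ generated by $tM$ and part of a basis. We require that $\varphi_M(\Fil^1M)\subset\q{p}M$, and that $\varphi_M(M)$ and $\q{p}^{-1}\varphi_M(\Fil^1M)$ together generate $M$.
\end{enumerate}
Morphisms are the linear maps respecting all these data.
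\end{defi}

Since $\Fil^1M\supset tM$, the equality $\gamma_M(\Fil^1M)=\Fil^1M$ is automatic. The definition also makes sense over $R'/t^{a+1}$. By Tsuji's theorem \cite[\S7]{Tsu}, applied as in \cite[\S3]{Sh}, reduction is an equivalence of categories
\begin{equation}
\label{eq:Tsuji}
\MF_a(R')\xrightarrow{\ \sim\ }\MF_a(R'/t^{a+1}).
\end{equation}

\begin{defi}
Let $\widetilde H\in\MF_1(\Rla/t^2)$ be the module $H_0\otimes_A A[t]/t^2$ with the Frobenius $\varphi_{H_0}\otimes\varphi$, the automorphism $1+tD$, and the inverse image of $\Fil^1H_0$ as filtration. The canonical $q$-deformation of $H_0$ is the object of $\MF_1(\Rla)$ corresponding to $\widetilde H$ under \eqref{eq:Tsuji}.
\end{defi}

\section{Main theorems}
\label{sec:main}

\begin{theo}[{\cite[Theorem 4.1]{Sh}}]
\label{Main1}
For $R'=S'$, one can find a submodule $U'\subset M'$ and a $\varphi$-semilinear endomorphism $\varphi_{U'}$ of $U'$ with these properties.
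\begin{enumerate}[(i)]
\item $U'$ is a free direct summand of rank one, and $D(U')\subset U'$.
\item $\varphi_{U'}(U')$ generates $U'$.
\item $\varphi_{U'}$ commutes with $\gamma_{U'}=1+tD$, so that $U'\in\MF_0(S')$.
\item $\iota$ induces an isomorphism $U'/tU'\cong U_{B'}$ respecting the connection and the Frobenius.
\end{enumerate}
\end{theo}

\begin{theo}[{\cite[Theorem 4.2]{Sh}}]
\label{Main2}
For $R'=\Rla$, the module $M'$ has a $\varphi$-semilinear endomorphism $\varphi_{M'}$ with these properties.
\begin{enumerate}[(i)]
\item $\varphi_{M'}(e_1')=\q{p}f_1$ and $\varphi_{M'}(e_2)=f_2$ for some basis $(f_1,f_2)$ of $M'$.
\item $(M',\Fil^1M',\varphi_{M'},\gamma_{M'})$ is an object of $\MF_1(\Rla)$.
\item $\iota\colon M'/tM'\to H_0$ respects the Frobenius, and lifts to an isomorphism from $M'$ to the canonical $q$-deformation of $H_0$.
\end{enumerate}
\end{theo}

\section{\texorpdfstring{$q$}{q}-hypergeometric series and a triangular basis}
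\label{sec:series}
Put
\[
c_n(x)=\prod_{i=0}^{n-1}\frac{\q{x+i}}{\q{i+1}}\quad(x\in\Z_p),\qquad a_n=c_n(\tfrac12)^2,\qquad F=\sum_{n\ge0}a_n\la^n .
\]

\begin{lemm}[$q$-Lucas factorization]
\label{lem:Lucas}
We have $F\in1+\la\Rla$. If $\zeta\in\mu$ has order $N$, then
\[
F|_\zeta=P_\zeta(\la)\,f(\la^N)
\]
for a polynomial $P_\zeta\in\Z_p[\zeta][\la]$ of degree $\frac{N-1}2$ with $P_\zeta(0)=1$. In particular $F|_1=f$. Modulo $(p,\zeta-1)$, the polynomial $P_\zeta$ is a power of $h$.
\end{lemm}

\begin{proof}
For a positive integer $x$, the $q$-binomial theorem states that
\[
\sum_{n\ge0}c_n(x)\la^n=\prod_{j=0}^{x-1}(1-q^j\la)^{-1},
\]
so $c_n(x)\in R$. The numerator of $c_n$ is a continuous map $\Z_p\to R$ for the $(p,t)$-adic topology. Multiplication by the denominator is a homeomorphism of the compact ring $R$ onto a closed ideal. As the positive integers are dense in $\Z_p$, it follows that $c_n$ is a continuous map $\Z_p\to R$. This proves the first claim.

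Now take $q=\zeta$ and $x=Nm-\frac{N-1}2$, where $m$ is a positive integer. Any $N$ consecutive factors $1-\zeta^j\la$ have product $1-\la^N$, so
\[
\sum_{n\ge0}c_n\bigl(Nm-\tfrac{N-1}2\bigr)\big|_\zeta\,\la^n=(1-\la^N)^{-m}\prod_{i=1}^{(N-1)/2}(1-\zeta^{-i}\la).
\]
Each coefficient is continuous in $m$, so the identity also holds for $m=\frac12$, where $x=\frac12$. The last product has degree less than $N$. Hence each coefficient on the left is one coefficient of that product times one coefficient of $(1-\la^N)^{-1/2}$. Squaring all coefficients gives the factorization, with $P_\zeta$ obtained by squaring the coefficients of the product.

Modulo $(p,\zeta-1)$ we have $F|_\zeta\equiv f$ and $f(\la^N)\equiv f^N$, so $P_\zeta\equiv f^{1-N}$. For $N=p$, the definition of $P_\zeta$ gives $P_\zeta\equiv h$. Thus $f^{1-p}\equiv h$, and $P_\zeta\equiv h^{(N-1)/(p-1)}$ in general.
\end{proof}

Define a basis $(u,v)$ of $M'$ over $\Rla$ and a series $w\in1+\la\Rla$ by
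\[
G=(1-\la)\theta(F),\qquad u=\frac1F\,e_1',\qquad v=Ge_1'+Fe_2,\qquad w=\frac1{(1-\la)F\gamma(F)} .
\]
The map $\iota$ sends $u$ to $\ov u$ and $v$ to $\ov v$.

\begin{lemm}
\label{lem:basis}
We have $\gamma_{M'}(v)=v$ and $\gamma_{M'}(u)=u-twv$. Equivalently, $Dv=0$ and $Du=-wv$.
\end{lemm}

\begin{proof}
Since $\q{n+\frac12}^2=\q{n}\q{n+1}+\kappa q^n$, we have
\[
\q{n+1}\bigl(\q{n+1}a_{n+1}-\q{n}a_n\bigr)=\kappa q^na_n .
\]
This says that $\theta(G)=\kappa\la\gamma(F)$, which is the $q$-hypergeometric equation. Hence for $(X,Y)=(G,F)$ in \eqref{eq:gamma} we get $Z=G$, and the second coordinate is $\gamma(F)-t\theta(F)=F$. So $v$ is fixed. By \eqref{eq:gamma} and $t\theta(F)=\gamma(F)-F$, both $\gamma_{M'}(u)$ and $u-twv$ equal $\frac1{\gamma(F)}\bigl(e_1'-\frac t{1-\la}e_2\bigr)$.
\end{proof}

\section{Specialization at roots of unity}
\label{sec:roots}
We begin with observation (a) of \S\ref{sec:intro}.

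\begin{lemm}
\label{lem:descent}
Let $x\in\Rla$. If $x|_\zeta\in B'[\zeta]$ for every $\zeta\in\mu\setminus\{1\}$, then $x\in S'$.
\end{lemm}

\begin{proof}
Extend an $\Fp$-basis of $B'/p$, indexed by $J$, to a basis of $A/p$, indexed by $I$. Lift it to elements $b_i\in A$, with $b_i\in B'$ for $i\in J$. As $A$ is $p$-adically complete and $p$-torsion free, each $b\in A$ has a unique expansion $\sum_{i\in I}\ell_i(b)b_i$ with coefficients in $\Z_p$ tending to $0$. The same holds for $B'$ and $J$. Thus $B'$ is the common kernel of the $\Z_p$-linear forms $\ell_i$ with $i\notin J$.

Let $\ell$ be one of these forms, and write $x=\sum_kx_kt^k$ with $x_k\in A$. The $\Z_p[\zeta]$-linear extension of $\ell$ to $A[\zeta]$ is $p$-adically continuous and kills $B'[\zeta]$. So $\sum_k\ell(x_k)t^k\in\Z_p[[t]]$ vanishes at $t=\zeta-1$ for all $\zeta\ne1$ in $\mu$. By Weierstrass preparation, a nonzero element of $\Z_p[[t]]$ has only finitely many zeros in the open unit disk. Hence $\ell(x_k)=0$ for all $k$ and all such $\ell$, that is, $x_k\in B'$.
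\end{proof}

\begin{prop}
\label{prop:units}
The ratios $\varphi(F)/F$ and $\gamma(F)/F$ are units of $S'$.
\end{prop}

\begin{proof}
Let $\zeta\in\mu$ have order $N>1$, so that $\zeta^p$ has order $N/p$. By Lemma~\ref{lem:Lucas}, the values of $F$, $\varphi(F)$ and $\gamma(F)$ at $\zeta$ share the factor $f(\la^N)$, and
\[
\frac{\varphi(F)}F\bigg|_\zeta=\frac{P_{\zeta^p}(\la^p)}{P_\zeta(\la)},\qquad
\frac{\gamma(F)}F\bigg|_\zeta=\frac{P_\zeta(\zeta\la)}{P_\zeta(\la)} .
\]
Each polynomial here is a power of $h$ modulo $(p,\zeta-1)$, and is therefore a unit of the $(p,\zeta-1)$-adically complete ring $B'[\zeta]$. Apply Lemma~\ref{lem:descent} to the two ratios and to their inverses.
\end{proof}

We turn to observation (b). Write $w=\sum_nw_n\la^n$ with $w_n\in R$.

\begin{prop}
\label{prop:Gauss}
If $\zeta\in\mu$ has order $N$, then $w_{Nm}|_\zeta=w_m|_1$ for all $m\ge0$.
\end{prop}

\begin{proof}
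We may suppose $N>1$. Let $L_j$ be the set of vectors $Xe_1'+Ye_2$ with $X,Y\in R[\la]$, $\deg X\le j$ and $\deg Y<j$. Then $e_1'\in L_0$, and \eqref{eq:gamma} shows that $T=(1-\la)\gamma_{M'}$ maps $L_j$ into $L_{j+1}$. So the $e_2$-coordinate of $T^Ne_1'$ is a polynomial of degree less than $N$. On the other hand, since $e_1'=Fu$, Lemma~\ref{lem:basis} gives
\[
T^Ne_1'=\prod_{j=0}^{N-1}(1-q^j\la)\cdot\gamma^N(F)\Bigl(u-t\sum_{j=0}^{N-1}\gamma^j(w)\,v\Bigr).
\]
At $q=\zeta$ the sum over $j$ becomes $N\,W(\la^N)$, where $W=\sum_mw_{Nm}|_\zeta\,\la^m$. By Lemma~\ref{lem:Lucas}, the $e_2$-coordinate therefore becomes
\[
N(1-\zeta)\,P_\zeta(\la)^2\,K(\la^N),\qquad\text{where } K=(1-\la)f^2W .
\]
The polynomial $P_\zeta^2$ has constant term $1$ and degree $N-1$. Hence the coefficient of $\la^{Nm}$ in $P_\zeta(\la)^2K(\la^N)$ is the coefficient of $\la^m$ in $K$. The degree bound makes it vanish for $m\ge1$, so $K=K(0)=1$. This means that $W=\frac1{(1-\la)f^2}=w|_1$.
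\end{proof}

\begin{cor}
\label{cor:y}
For each $c\in R$ there is a series $y\in\Rla$ with $y(0)=c$ and
\begin{equation}
\label{eq:y}
\theta(y)=w-\varphi(w).
\end{equation}
\end{cor}

\begin{proof}
Put $w_{n/p}=0$ when $p\nmid n$. Since $w_0=1$, the series
\[
y=c+\sum_{n\ge1}\frac{w_n-\varphi(w_{n/p})}{\q{n}}\,\la^n
\]
solves \eqref{eq:y}, and it remains to see that its coefficients lie in $R$. Let $p^s$ be the largest power of $p$ dividing $n$. Then $\q{n}$ is a unit times $\q{p^s}$. The latter is a distinguished polynomial in $t$ with simple roots $\zeta-1$, where $\zeta^{p^s}=1\ne\zeta$. If such a $\zeta$ has order $N$, Proposition~\ref{prop:Gauss} gives
\[
w_n|_\zeta=w_{n/N}|_1=w_{n/p}|_{\zeta^p}=\varphi(w_{n/p})|_\zeta .
\]
So the numerator vanishes at all these roots, and Weierstrass division shows that $\q{n}$ divides it.
\end{proof}

\section{Proof of the main theorems I}
\label{sec:proofI}

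\begin{proof}[Proof of Theorem~\ref{Main1}]
By Proposition~\ref{prop:units}, $\gamma(F)/F$ and its inverse lie in $S'=B'[[t]]$. Both equal $1$ at $t=0$, so they lie in $1+tS'$. In particular $G/F=(1-\la)\,t^{-1}(\gamma(F)/F-1)$ belongs to $S'$. Put
\[
e_2'=\frac1F\,v=\frac GF\,e_1'+e_2,\qquad U'=S'e_2' .
\]
Then $(e_1',e_2')$ is a basis of $M'$ over $S'$. On the line $\Rla\,v$, the maps $xv\mapsto\gamma(x)v$ and $xv\mapsto\varepsilon\varphi(x)v$ commute, and the first is $\gamma_{M'}$ by Lemma~\ref{lem:basis}. They multiply $e_2'$ by
\[
\frac F{\gamma(F)}\in1+tS'\qquad\text{and}\qquad\varepsilon\frac F{\varphi(F)}\in S'^{\times},
\]
respectively. Taking for $\varphi_{U'}$ the restriction of the second map, we obtain (i), (ii) and (iii). Finally, $\iota$ is horizontal and sends $e_2'$ to $f^{-1}\ov v$, so (iv) follows from \eqref{eq:classical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2} (i), (ii)]
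Take $y$ as in Corollary~\ref{cor:y}, with any $c$, and define $\varphi_{M'}$ by
\begin{equation}
\label{eq:phi}
\varphi_{M'}(u)=\varepsilon\q{p}(u+yv),\qquad\varphi_{M'}(v)=\varepsilon v .
\end{equation}
Since $e_1'=Fu$ and $e_2=F^{-1}v-(G/F)e_1'$, condition (i) holds with the basis
\[
f_1=\varepsilon\varphi(F)(u+yv),\qquad f_2=\varepsilon\varphi(F)^{-1}v-\q{p}\varphi(G/F)f_1 .
\]
Together with $\varphi(t)=\q{p}t$, this gives the conditions on $\Fil^1M'$. The semilinear map
\[
\gamma_{M'}\varphi_{M'}-\varphi_{M'}\gamma_{M'}=t\bigl(D\varphi_{M'}-\q{p}\varphi_{M'}D\bigr)
\]
kills $v$. By Lemma~\ref{lem:basis},
\begin{equation}
\label{eq:commutator}
\bigl(D\varphi_{M'}-\q{p}\varphi_{M'}D\bigr)(u)=\varepsilon\q{p}\bigl(\theta(y)-w+\varphi(w)\bigr)v,
\end{equation}
which is zero by \eqref{eq:y}. This proves (ii).
\end{proof}

\section{Proof of the main theorems II}
\label{sec:proofII}
We now choose $c=q^{1/2}\,\ov y(0)$, with $\ov y$ as in \eqref{eq:classical}.

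\begin{proof}[Proof of Theorem~\ref{Main2} (iii)]
Since $D\varphi_{H_0}=p\varphi_{H_0}D$, the computation \eqref{eq:commutator}, carried out in $H_0$, shows that $\ov y$ satisfies \eqref{eq:y} at $q=1$. Thus $\ov y$ and $y|_1$ have the same derivative and the same constant term, and they are equal. Comparing \eqref{eq:classical} with \eqref{eq:phi}, we see that $\iota$ respects the Frobenius.

By \eqref{eq:Tsuji}, it remains to lift $\iota$ to an isomorphism $M'/t^2M'\to\widetilde H$. We work modulo $t^2$, where
\[
\q{p}=p\,q^{(p-1)/2},\qquad\varphi(t)=pt,\qquad y=q^{1/2}\,\ov y+tr
\]
for some $r\in A$. Our choice of $c$ gives $r(0)=0$. Hence $z=-\sum_{n\ge0}\varphi^n(r)$ converges $\la$-adically in $A$, and $\varphi(z)=z+r$. Define a linear map $g\colon M'/t^2M'\to\widetilde H$ by
\[
g(u)=q^{1/2}\,\ov u+tz\,\ov v,\qquad g(v)=\ov v .
\]
It lifts $\iota$, so it is bijective and identifies the filtrations. It commutes with $1+tD$, because $tD$ depends only on $D$ modulo $t$ and $\iota$ is horizontal. It clearly commutes with the Frobenius on $v$. On $u$ we have
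\begin{align*}
\varphi_{\widetilde H}(g(u))&=\varepsilon p\Bigl(q^{p/2}\,\ov u+\bigl(q^{p/2}\,\ov y+t\varphi(z)\bigr)\ov v\Bigr),\\
g(\varphi_{M'}(u))&=\varepsilon p\Bigl(q^{p/2}\,\ov u+\bigl(q^{p/2}\,\ov y+tr+tz\bigr)\ov v\Bigr),
\end{align*}
and these agree. So $g$ is the required isomorphism.
\end{proof}

\begin{rem}
If we write $c\equiv b_0+tb_1\bmod t^2$, our choice is $b_1=\frac12b_0$, whereas the proof of \cite[Lemma 9.1]{Sh} arrives at $b_1=\frac p2b_0$. The coefficient of $t$ in $\q{p}c$ is $pb_1+\binom p2b_0$, and the second summand is omitted there. Once it is restored, the two values agree. The statement of the theorem is not affected.
\end{rem}

\section{A further topic}
\label{sec:further}
The same method gives the arithmetic action on $U'$ constructed in \cite[\S10]{Sh}. For $l\in\Z_p^\times$, let $\sigma_l$ be the substitution $(q,\la)\mapsto(q^l,\la)$. Since $\zeta$ and $\zeta^l$ have the same order, Lemma~\ref{lem:Lucas} gives
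\[
\frac{\sigma_l(F)}F\bigg|_\zeta=\frac{P_{\zeta^l}}{P_\zeta}\in B'[\zeta]^\times .
\]
By Lemma~\ref{lem:descent}, $\sigma_l(F)/F$ is a unit of $S'$. The maps $xv\mapsto\sigma_l(x)v$ therefore preserve $U'$, and they define a semilinear action of $\Z_p^\times$ on $U'$ commuting with $\varphi_{U'}$.

\end{document}
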